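\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title[The twisted $R$-matrix of the small quantum group]
{The twisted $R$-matrix of the small quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Gelaki showed that, for $q$ of order $n^2$ and under
some restrictions on $n$, the small quantum group $\uu_q(\g)$ is twist
equivalent to the quantum double of a quasi-Hopf algebra $A_q(\g)$.
We give a short direct proof, which also identifies the twist: it is
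the one used to define $A_q(\g)$.
\end{abstract}

\maketitle

\section{Introduction}

The $R$-matrix of Lusztig's small quantum group $\uu_q(\g)$
\cite{L1,L2} has its first leg in the Borel subalgebra $\uu_q(\bb)$.
This makes $\uu_q(\g)$ a quotient of Drinfeld's quantum double of
$\uu_q(\bb)$ \cite{D1}. The quotient is proper, since $\uu_q(\bb)$ is
too large. When the order of $q$ is a square $n^2$, there is a smaller
subalgebra $A_q=A_q(\g)\subset\uu_q(\bb)$, whose dimension is exactly
the square root of $\dim\uu_q(\g)$. It becomes a quasi-Hopf subalgebra
once the coproduct is twisted by an explicit element $\J$
\cite{G,EG1}.

Etingof and Gelaki \cite[Theorem 4.3]{EG2} proved that, under the
conditions on $n$ listed in Section 3, the double $D(A_q)$ is twist
equivalent to $\uu_q(\g)$. In categorical terms, the Drinfeld center
$\Z(\Rep(A_q))$ is braided equivalent to $\Rep(\uu_q(\g))$. Their proof
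splits $D(\uu_q(\bb))$ by a second twist, realizes $\Rep(\uu_q(\bb))$
as an equivariantization of $\Rep(A_q)$, and recovers the center by
de-equivariantizing a M\"uger centralizer. For the last step they
extend results on fusion categories to nonsemisimple ones. Later,
$D(A_q)$ was presented by generators and relations, through long
computations, by Liu \cite{Li} for $\mathfrak{sl}_2$ and by Liu, Van
Oystaeyen and Zhang \cite{LVZ} in general. Related constructions, using
modularization and local modules, appear in \cite{GLO,LW}.

In this note we prove the theorem by looking at the twisted $R$-matrix
$\J_{21}R\J^{-1}$. A one-line calculation shows that its first leg lies
in $A_q$. A few more lines show that its second leg, together with
$A_q$, generates $\uu_q(\g)$. So $\uu_q(\g)^{\J}$ is a quotient of
$D(A_q)$, and comparing dimensions gives
\[
D(A_q)\cong\uu_q(\g)^{\J}.
\]
We use no equivariantization, and we do not compute inside any double.
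Apart from Drinfeld's twisting formulas, we quote only the PBW theorem
and the $R$-matrix of $\uu_q(\g)$, and the basic properties of the
double. In particular, we reprove that $A_q$ is a quasi-Hopf algebra.

The idea of mapping a double onto the algebra generated by the legs of
an $R$-matrix is due to Radford \cite{Ra} for Hopf algebras, and its
quasi-Hopf form is due to Hausser and Nill \cite{HN}. Twisting so as to
adapt an $r$-matrix to a subalgebra of half the dimension is familiar
from the theory of Manin pairs \cite{D2,EK}. What we add is the
observation that $\J$ adapts $R$ to $A_q$ in this way.

Section 2 fixes conventions on twists and doubles. Section 3 describes
$\uu_q(\g)$ and $A_q$. In Section 4 we state the two properties of the
twisted $R$-matrix and deduce the theorem from them. They are proved in
Section 5.

\section{Twists and quantum doubles}

Algebras and modules are finite dimensional over $\CC$, and antipodes
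are bijective. An $R$-matrix satisfies
$R\Delta(x)=\Delta^{\rm op}(x)R$ and defines the braiding
$\tau\circ R$, where $\tau$ is the flip.

\subsection{Twists}\label{twists}
The following facts are from \cite{D2}; see also
\cite[Section 2.1]{HN}. Let $(H,R)$ be a quasitriangular Hopf algebra
with multiplication $m$. Let $J\in H\ot H$ be invertible, with
$(\varepsilon\ot\id)(J)=(\id\ot\varepsilon)(J)=1$. Then the algebra $H$
becomes a quasitriangular quasi-Hopf algebra $H^J$, with
\begin{gather*}
\Delta_J(x)=J\Delta(x)J^{-1},\qquad R_J=J_{21}RJ^{-1},\\
\Phi=(1\ot J)\,(\id\ot\Delta)(J)\,(\Delta\ot\id)(J^{-1})\,(J^{-1}\ot1).
\end{gather*}
Put $\alpha=m(S\ot\id)(J^{-1})$ and $\beta=m(\id\ot S)(J)$. If $\beta$
is invertible, then $S_J(x)=\beta S(x)\beta^{-1}$ is an antipode for
$H^J$, with distinguished elements $\beta\alpha$ and $1$.

The antipode data of a quasi-Hopf algebra are unique up to gauge. So,
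as usual, an isomorphism of quasi-Hopf algebras will mean an
isomorphism of the underlying quasi-bialgebras.

\subsection{Quantum doubles}
We write objects of the Drinfeld center as pairs $(V,c)$, with
half-braiding $c_X:X\ot V\to V\ot X$. The \emph{right tensorands} of an
element $R\in A\ot U$ are the elements $(\lambda\ot\id)(R)\in U$,
$\lambda\in A^*$.

The double of a quasi-Hopf algebra was introduced by Majid \cite{M}.
It is characterized as follows.

\begin{theorem}[{\cite[Theorem A and Section 3.5]{HN}}]\label{double}
Every quasi-Hopf algebra $A$ is a quasi-Hopf subalgebra of a
quasitriangular quasi-Hopf algebra $(D(A),R_D)$ with the following
properties.

{\rm (i)} $\dim D(A)=(\dim A)^2$.

{\rm (ii)} $R_D\in A\ot D(A)$, and $V\mapsto(V|_A,\tau\circ R_D)$
identifies the braided categories $\Rep(D(A))$ and $\Z(\Rep(A))$.

{\rm (iii)} Let $(U,R)$ be a quasitriangular quasi-Hopf algebra
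containing $A$ as a quasi-Hopf subalgebra. Suppose that $R\in A\ot U$,
and that $A$ and the right tensorands of $R$ generate the algebra $U$.
Then the identity of $A$ extends to a homomorphism of quasi-bialgebras
$\pi:D(A)\to U$ with $(\id\ot\pi)(R_D)=R$.
\end{theorem}

Part (iii) is a formal consequence of (ii). Indeed, when $R\in A\ot U$,
the axioms of an $R$-matrix say that $V\mapsto(V|_A,\tau\circ R)$ is a
strict braided functor $\Rep(U)\to\Z(\Rep(A))=\Rep(D(A))$. This functor
does not change underlying vector spaces or linear maps, so it is the
pullback along a homomorphism $\pi$. Note that $\pi$ is surjective,
because its image contains $A$ and the right tensorands of $R$.

\section{The algebras $\uu_q(\g)$ and $A_q(\g)$}

Let $\g$ be a simple complex Lie algebra with Cartan matrix $(a_{ij})$,
rank $r$, and $N$ positive roots. Our hypotheses are those of
\cite{EG2}: the integer $n>1$ is odd, prime to $\det(a_{ij})$, and
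prime to $3$ in type $G_2$, and $q$ is a root of unity of order $n^2$.
They imply that the symmetrized Cartan matrix $c_{ij}=d_ia_{ij}$ is
invertible modulo $n^2$.\footnote{The formulas of \cite{EG2} are
written with $a_{ij}$. Outside the simply laced case one must read
$c_{ij}$ in them to obtain Lusztig's algebra, as is done in
\cite{LVZ}.}

\subsection{The small quantum group}
The Hopf algebra $\uu=\uu_q(\g)$ has the standard generators
$e_i,f_i,K_i$, with
\[
K_ie_jK_i^{-1}=q^{c_{ij}}e_j,\qquad
\Delta(e_i)=e_i\ot K_i+1\ot e_i,\qquad S(e_i)=-e_iK_i^{-1}.
\]
The grouplike elements $K_i$ generate a group $T\cong(\ZZ/n^2\ZZ)^r$.
The $e_i$ generate a graded subalgebra $\uu^+$, and the $f_i$ a graded
subalgebra $\uu^-$. By the PBW theorem \cite{L1,L2},
$\dim\uu^\pm=n^{2N}$, and the multiplication map
$\uu^-\ot\CC[T]\ot\uu^+\to\uu$ is bijective. We put
$\uu_q(\bb)=\CC[T]\uu^+$.

Since $(c_{ij})$ is invertible modulo $n^2$, the group $T$ has a basis
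$g_1,\dots,g_r$ with $K_i=\prod_jg_j^{c_{ij}}$. It satisfies
$g_ie_jg_i^{-1}=q^{\delta_{ij}}e_j$. Let $P=(\ZZ/n^2\ZZ)^r$, with
standard basis $\epsilon_i$ and symmetric form
$(z,y)=\sum_{i,j}c_{ij}z_iy_j$. We identify $\CC[T]$ with the algebra
of functions on $P$ by setting $g_i(z)=q^{z_i}$, and likewise
$\CC[T]^{\ot k}$ with functions on $P^k$. Then
$K_i(z)=q^{(\epsilon_i,z)}$, and for $\varphi\in\CC[T]$ we have
\begin{equation}\label{fun}
\Delta(\varphi)(z,y)=\varphi(z+y),\qquad S(\varphi)(z)=\varphi(-z),
\qquad \varphi\,e_i=e_i\,\varphi(\,\cdot+\epsilon_i).
\end{equation}

The standard braiding of $\Rep(\uu)$ is given by the $R$-matrix
\begin{equation}\label{R}
R=\Omega\Theta,\qquad \Omega(z,y)=q^{(z,y)},\qquad
\Theta=\sum_kE_k\ot F_k,
\end{equation}
where $\{E_k\}$ and $\{F_k\}$ are suitable homogeneous bases of $\uu^+$
and $\uu^-$, with $E_0=F_0=1$ (\cite{Ro}; see also
\cite[Section 32.1]{L3} and \cite{LN}). We need nothing else about
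these bases.

\subsection{The quasi-Hopf algebra $A_q$}
Let $\Gamma\subset T$ be the subgroup generated by the $g_i^n$. Then
$\CC[\Gamma]$ consists of the \emph{periodic} functions on $P$, by
which we mean those invariant under translation by $nP$. Let
$A_q=\CC[\Gamma]\uu^+$ be the subalgebra generated by $\Gamma$ and the
$e_i$. By the PBW theorem,
\begin{equation}\label{dim}
\dim A_q=n^{r+2N}=n^{\dim\g},\qquad \dim\uu=(\dim A_q)^2.
\end{equation}

For $y\in P$, let $y'$ be the vector with entries in $\{0,\dots,n-1\}$
that is congruent to $y$ modulo $n$. Consider the twist $\J$ of
\cite{G,EG1}, together with the element $L=\J\Omega$:
\[
\J(z,y)=q^{-(z,\,y-y')},\qquad L(z,y)=q^{(z,\,y')}.
\]
We have $\J(0,y)=\J(z,0)=1$, so $\uu^\J$ is defined. The function $\J$
is periodic in $z$, because $y-y'\in nP$. The function $L$ is visibly
periodic in $y$. Hence
\begin{equation}\label{key}
\J^{\pm1}\in A_q\ot\uu,\qquad L^{\pm1}\in\uu\ot A_q.
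\end{equation}
These two inclusions drive both the next lemma and the main theorem.

\begin{lemma}[\cite{G,EG1}]\label{sub}
$A_q$ is a quasi-Hopf subalgebra of $\uu^\J$.
\end{lemma}

\begin{proof}
\emph{Coproduct.} Elements of $\Gamma$ remain grouplike. Using
$\J=L\Omega^{-1}$ and \eqref{fun}, we get
\[
\Delta_\J(e_i)=\J\,(e_i\ot K_i+1\ot e_i)\,\J^{-1}
=L\,(e_i\ot1+K_i^{-1}\ot e_i)\,L^{-1}.
\]
By \eqref{key}, the first expression lies in $A_q\ot\uu$ and the second
in $\uu\ot A_q$. Therefore $\Delta_\J(e_i)\in A_q\ot A_q$.

\emph{Associator.} Since $\J$ is a character in its first variable,
\[
\Phi(z,y,w)=\frac{\J(z,y+w)}{\J(z,y)\,\J(z,w)}
=q^{(z,\,(y+w)'-y'-w')}.
\]
This is periodic in all three variables, so $\Phi\in A_q^{\ot3}$.

\emph{Antipode.} In the notation of Section \ref{twists},
$\alpha(z)=\J(-z,z)^{-1}$ and $\beta(z)=\J(z,-z)$. Translating $z$ by
$v\in nP$ multiplies $\alpha(z)$ by $q^{-(z,v)}$ and $\beta(z)$ by
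$q^{(z,v)}$. So $\beta\alpha$ is periodic, and so is
$\varphi_i(z)=\beta(z+\epsilon_i)\beta(z)^{-1}q^{-(\epsilon_i,z)}$.
As $S_\J(e_i)=-e_i\varphi_i$ and $S_\J(\Gamma)=\Gamma$, the antipode
preserves $A_q$.
\end{proof}

With this structure, $A_q$ is the quasi-Hopf algebra $A_q(\g)$ of
\cite{EG1,EG2}.

\section{Main results}

Let $R_\J=\J_{21}R\J^{-1}$ be the $R$-matrix of $\uu^\J$.

\begin{theorem}\label{legs}
{\rm (i)} $R_\J\in A_q\ot\uu$.

{\rm (ii)} The algebra $\uu$ is generated by $A_q$ and the right
tensorands of $R_\J$.
\end{theorem}

We prove this in Section 5. It yields the theorem of Etingof and Gelaki
in the following explicit form.

\begin{theorem}\label{main}
The inclusion $A_q\subset\uu_q(\g)$ extends to an isomorphism of
quasitriangular quasi-Hopf algebras $D(A_q)\cong\uu_q(\g)^\J$.
Consequently, the functor
\[
\Rep(\uu_q(\g))\to\Z(\Rep(A_q)),\qquad
V\mapsto(V|_{A_q},\,\tau\circ R_\J),
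\]
with tensor structure given by $\J$, is a braided equivalence.
\end{theorem}

\begin{proof}
By Lemma \ref{sub} and Theorem \ref{legs}, we may apply Theorem
\ref{double}(iii) to $U=\uu^\J$. It gives a surjective homomorphism
$D(A_q)\to\uu^\J$ which is the identity on $A_q$ and takes $R_D$ to
$R_\J$. The two algebras have the same dimension, by Theorem
\ref{double}(i) and \eqref{dim}, so this is an isomorphism. The second
assertion follows from Theorem \ref{double}(ii), since the twist $\J$
defines a braided equivalence $\Rep(\uu)\simeq\Rep(\uu^\J)$.
\end{proof}

\section{Proof of Theorem \ref{legs}}

(i) Since $\Omega$ is symmetric, $\J_{21}\Omega=L_{21}$. Thus \eqref{R}
gives
\begin{equation}\label{RJ}
R_\J=L_{21}\,\Theta\,\J^{-1}.
\end{equation}
All three factors lie in $A_q\ot\uu$: the outer ones by \eqref{key},
and the middle one because $\uu^+\subset A_q$.

(ii) Let $B\subset\uu$ be the subalgebra generated by $A_q$ and the
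right tensorands of $R_\J$. Both $R_\J$ and $L$ lie in
$\uu_q(\bb)\ot B$, hence so does their product
\[
R_\J L=L_{21}\,\Theta\,\Omega.
\]
Let $\chi_i$ be the character of $\uu_q(\bb)$ that kills every $e_j$
and sends $\varphi\in\CC[T]$ to $\varphi(\epsilon_i)$. Since
$\epsilon_i'=\epsilon_i$, the homomorphism $\chi_i\ot\id$ takes
$L_{21}$, $\Theta$, $\Omega$ to $K_i$, $1$, $K_i$, respectively.
Therefore $K_i^2\in B$. As $K_i$ has odd order, $K_i\in B$, and so
$\CC[T]\subset B$.

Now \eqref{RJ} shows that $\Theta=L_{21}^{-1}R_\J\J\in\uu\ot B$. The
$E_k$ are linearly independent, so every $F_k$ lies in $B$. Thus $B$
contains $\uu^-$, $\CC[T]$ and $\uu^+$, which means that $B=\uu$.
\qed

\begin{remark}
The proof shows the role of the arithmetic hypotheses. The $R$-matrix
supplies the elements $K_i^2=\prod_jg_j^{2c_{ij}}$, and these generate
the same group as the $g_j$ exactly when $n$ is prime to
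$2\det(c_{ij})$. Without such hypotheses, $D(A_q)$ need not be twist
equivalent to any Hopf algebra \cite{Li,LVZ}.
\end{remark}

\begin{remark}
We have bypassed \cite[Theorem 4.2]{EG2}, which says that
$\Rep(\uu_q(\bb))$ is a $\Gamma$-equivariantization of $\Rep(A_q)$. For
completeness, here is the verification from \cite{EG2} in our notation.

Choose representatives $t_x\in T$ for $x\in T/\Gamma\cong\Gamma$, with
$t_1=1$, and write $t_xt_y=t_{xy}\kappa_{x,y}$, where $\kappa$ is a
$\Gamma$-valued $2$-cocycle. Conjugation by $t_x$ preserves $A_q$ and
$\Phi$, and $\Delta_\J(t_x)=t_x\ot t_x$. So pullback along
$a\mapsto t_x^{-1}at_x$ is a tensor autoequivalence $\mathcal F_x$ of
$\Rep(A_q)$. The grouplike elements $\kappa_{x,y}\in A_q$ give tensor
isomorphisms $\mathcal F_x\mathcal F_y\to\mathcal F_{xy}$, and by the
cocycle identity these define a group action. An equivariant structure
on an $A_q$-module is a family of invertible operators $p_x$ with
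$p_x\,(t_x^{-1}at_x)=a\,p_x$ and $p_xp_y=p_{xy}\kappa_{x,y}$. This is
the same as an extension of the module structure to
$\uu_q(\bb)=\bigoplus_xt_xA_q$. On a tensor product the operators are
$p_x\ot p_x$, so the equivariantization is
$\Rep(\uu_q(\bb)^\J)\simeq\Rep(\uu_q(\bb))$.
\end{remark}

\end{document}
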